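\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pin}[1]{{\mathbb P}^{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title[Points needed for projective reconstruction]{The number of points needed for projective reconstruction in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The set of projective reconstructions of $N$ general points of $\Pin{k}$ from $n$ general views of dimensions $h_1,\dots,h_n\ge 2$ is shown to have, without exception, the dimension predicted by counting parameters. This gives the exact number $N_0$ of points that leave finitely many reconstructions. A general set of more than $N_0$ points is never critical. For $N\ge 2k+4$, a general set of $N$ points is critical precisely when the equations do not outnumber the unknowns. For three plane views of $\Pin{4}$, nine general points are critical and ten are not.
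\end{abstract}
\maketitle

\section{Introduction}

Cameras defined on a projective space $\Pin{k}$ of dimension greater than three allow moving scenes to be treated as static ones, see \cite{WS}. The basic result in this setting is due to Hartley and Schaffalitzky \cite{HS}, with further versions in \cite{NHT} and \cite{IMU}: unless all views are lines, general cameras are determined by their Grassmann tensor, or by their multiview variety. Configurations for which reconstruction nevertheless fails are called \emph{critical}. In $\Pin{3}$ they are classified in \cite{HK} and \cite{Br}. In higher dimension they have been studied by Bertolini, Besana, Notari and Turrini, see the survey \cite{BT}. For three plane views of $\Pin{4}$, the general critical locus is described in \cite{BNT} and the degenerate ones in \cite{BBNT}.

The higher dimensional theory presupposes that enough points are available, and leaves open how many are enough. In $\Pin{3}$ the answer is classical: seven points in two views, or six points in three views, leave finitely many solutions \cite{HZ}, \cite{Quan}. Kiehn, Ahlb\"ack and Kohn \cite{KAK} have listed all minimal problems for points and lines in $\Pin{3}$, certifying each with a Jacobian computation. Their list also shows that a count of parameters can be misleading, since many problems with as many equations as unknowns are not minimal. In arbitrary dimension the count is a necessary condition, see \cite{KR}. Linear estimation of the Grassmann tensor asks for far more. For $n$ plane views of $\Pin{2n-1}$ it uses at least $3^n-1$ points, while the count suggests $2n^2-n+1$. We know of no earlier proof that the count is sufficient for arbitrary $k$.

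This work supplies such a proof. Consider $n\ge 2$ views of dimensions $2\le h_i\le k-1$ and $N\ge k+2$ points. Put
\[
m=h_1+\dots+h_n-k,\qquad c=N-k-1,
\]
and assume $m\ge 1$, as is necessary for the images of a point to satisfy any constraint. Modulo projective transformations, the number of unknowns minus the number of equations is $(n-1)k-mc$. Write $x_+=\max(x,0)$. Theorem \ref{main} states that the reconstructions of a general configuration depend on exactly
\begin{equation}\label{delta}
\delta=\max\Big\{(n-1)k-mc,\ \sum_{i=1}^n (k-h_ic)_+\Big\}
\end{equation}
parameters. Hence they are finite in number if and only if $N$ is at least
\begin{equation}\label{N0}
N_0=k+1+\Big\lceil \max\Big\{\frac{(n-1)k}{m},\ \frac{k}{\min_i h_i}\Big\}\Big\rceil .
\end{equation}
This is an analogue, for multiview geometry, of the Alexander--Hirschowitz theorem \cite{AH}, and here there are no defective cases.

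Uniqueness is the subject of Theorem \ref{unique}. It always holds for $N>N_0$, so the number of points needed for a unique reconstruction is $N_0$ or $N_0+1$. We decide between the two values whenever $N_0\ge 2k+4$, whenever one of the views is redundant, and whenever $m\le n-1$ and $m$ divides $(n-1)k$. The last case includes the setting of \cite{BBNT}. In the remaining cases the single value $N=N_0$ is left undecided.

The proofs use the reduced cameras of Carlsson and Weinshall \cite{CW}, in which $k+1$ scene points serve as coordinate points. We let these points fall into the centers of projection while their images are kept fixed. The Jacobian matrix then becomes a combinatorial object, similar to the rigidity matrix of a body and bar framework \cite{Tay}. Computing a generic rank at a monomial limit is in the spirit of \cite{Dr}, and the way columns are distributed is McNaughton's wrap-around rule \cite{McN}. The use of second order information to prove uniqueness is inspired by weak defectivity \cite{CC} and by stresses in global rigidity \cite{Co}.

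Section \ref{rank} introduces the reduced linear system and computes its generic rank, see Theorem \ref{rankthm}. Section \ref{model} establishes two further properties of one of the limits used there. Section \ref{mv} relates these computations to the reconstruction problem and proves Theorem \ref{main}. Critical configurations are treated in Section \ref{crit}, and Section \ref{plane} specializes the results to plane views.

\section{The rank of the reduced system}\label{rank}

We work over $\CC$, with $k,n,h_i,m,c$ as above. Since $(n-1)k-mc=k(c-1)-\sum_i(h_ic-k)$, formula \eqref{delta} can also be written as
\begin{equation}\label{delta2}
\delta=\sum_i(k-h_ic)_+ +\Big(k(c-1)-\sum_i(h_ic-k)_+\Big)_+ .
\end{equation}

Let $B=\{0,\dots,k\}$, and let $W_i=\CC^{h_i+1}$ have basis $e_0,\dots,e_{h_i}$. Given non-zero vectors $\gamma_{ia}\in W_i$ for $a\in B$, and points $\lambda_i=(\lambda_{ia})_{a\in B}\in\Pin{k}$, let $P_i$ be the matrix with columns $\lambda_{ia}\gamma_{ia}$. Some of the $\lambda_{ia}$ may vanish. Let $\cS$ be the set of triples $\xi=(\gamma,\lambda,\bz)$, where $\bz$ consists of $c$ points $\bz_s=(z_{sa})_{a\in B}\in\Pin{k}$ such that $\bz_1=(1:\dots:1)$ and $P_i\bz_s\ne0$ for all $i,s$. It is a smooth irreducible variety, and it carries the morphism
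\[
\Phi(\xi)=\big(\gamma,\ ([P_i\bz_s])_{i,s}\big).
\]
The function $f(\xi)=\dim\ker d_\xi\Phi$ is upper semicontinuous, so its minimum is its general value.

The \emph{reduced system} at $\xi$ is
\begin{equation}\label{system}
\sum_{a\in B}\big(\dot\lambda_{ia}z_{sa}+\lambda_{ia}\dot z_{sa}\big)\gamma_{ia}\ \in\ \CC\, P_i\bz_s,\qquad 1\le i\le n,\quad 1\le s\le c,
\end{equation}
with unknowns $\dot\lambda_i\in\CC^{k+1}/\langle\lambda_i\rangle$ and $\dot\bz_s\in\CC^{k+1}/\langle\bz_s\rangle$. The kernel of $d_\xi\Phi$ consists of the solutions with $\dot\bz_1=0$. The solutions $\dot\lambda_{ia}=-\alpha_a\lambda_{ia}$, $\dot z_{sa}=\alpha_az_{sa}$ realize every value of $\dot\bz_1$. Therefore the solutions of \eqref{system} form a space of dimension $k+f(\xi)$.

\begin{lemma}\label{lower}
For every $\xi\in\cS$ we have $f(\xi)\ge\delta$.
\end{lemma}

\begin{proof}
With $\dot\bz_1=0$ there are $k(n+c-1)$ unknowns and $c(k+m)$ equations, so $f\ge (n-1)k-mc$. With all $\dot\bz_s=0$, the $k$ unknowns $\dot\lambda_i$ are subject to $h_ic$ equations, separately for each $i$. So $f\ge\sum_i(k-h_ic)_+$.
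\end{proof}

\begin{lemma}\label{chars}
Let $\cV$ be the span of $d$ distinct characters of an algebraic torus. Evaluation at the identity and at $c-1$ general points defines a map $\cV\to\CC^c$ of rank $\min(d,c)$.
\end{lemma}

\begin{proof}
Distinct characters are linearly independent, and they do not vanish at the identity. A non-zero space of functions does not vanish identically at a general point. Hence each point lowers the dimension of the kernel by one, until the kernel is zero.
\end{proof}

We show that the bound of Lemma \ref{lower} is attained by means of two constructions.

\subsection{The case $m\le n-1$}\label{chain}

Choose integers $d_1\ge\dots\ge d_m$, differing by at most one, with sum $(n-1)k$. Then $d_t\ge k$ for all $t$. Form the word in which the letter $1$ is written $k-h_1$ times, then the letter $2$ is written $k-h_2$ times, and so on up to $n$. Its length is $(n-1)k-m$. Cut it into consecutive blocks of lengths $d_1-1,\dots,d_m-1$. Let $i_t$ be the last letter of the $t$-th block, and put $i_0=1$.

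Every letter occurs at least once and at most $k-2$ times, while every block has length at least $k-1$. Hence $1=i_0<i_1<\dots<i_m=n$, and the letters of the $t$-th block belong to $I_t=\{i_{t-1},\dots,i_t\}$. Let $\pi_t$ be the cyclic permutation of $I_t$ that sends $i$ to $i+1$ for $i<i_t$, and $i_t$ to $i_{t-1}$.

We now define a directed graph. Start with vertices $b_1,\dots,b_n$ and, for each $t$, with the cycle $C_t$ formed by the arrows $b_i\to b_{\pi_t(i)}$, $i\in I_t$. These cycles have $n-1+m$ arrows in total. They form a chain in which consecutive cycles share one vertex, so each $b_i$ is the source of one or two arrows. As $h_i\ge2$, we can add arrows from $b_i$ to new vertices, called the \emph{leaves} of $b_i$, until $b_i$ is the source of exactly $h_i$ arrows. The resulting graph is connected, it has $k+m$ arrows and $k+1$ vertices, and $C_1,\dots,C_m$ form a basis of its cycle space. We identify its vertex set with $B$.

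Let $V_i$ consist of $b_i$ and of the targets of the arrows leaving $b_i$, so that $|V_i|=h_i+1$. Let the $\gamma_{ia}$ with $a\in V_i$ be the basis vectors of $W_i$, in some order. Put $\lambda_{ia}=1$ for $a\in V_i$ and $\lambda_{ia}=0$ otherwise. Then $P_i$ is the projection onto the coordinates indexed by $V_i$.

Split $B\setminus V_i$ into sets $X_{it}$, one for each $t$ with $i\in I_t$, such that $|X_{it}|$ is the number of occurrences of $i$ in the $t$-th block. For $x\in X_{it}$ put $\gamma_{ix}=\gamma_{i,b_{\pi_t(i)}}$.

Finally, let $T\subset\Pin{k}$ be the torus of points with non-zero coordinates, and let $\cV_t$ be the span of the characters
\begin{equation}\label{Vt}
1\qquad\text{and}\qquad z_x/z_{b_{\pi_t(i)}},\quad i\in I_t,\ x\in X_{it}.
\end{equation}
Different $i$ give different denominators, so these are $d_t$ distinct characters of $T$.

\begin{proposition}\label{chainrank}
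Let $\gamma,\lambda$ be as above and $\bz_1,\dots,\bz_c\in T$. Let $r_t$ be the rank of the evaluation of $\cV_t$ at these points. Then $f(\xi)=\sum_t(d_t-r_t)$. In particular $f(\xi)=((n-1)k-mc)_+$ if $\bz_2,\dots,\bz_c$ are general.
\end{proposition}

\begin{proof}
Normalize $\dot\lambda_{i,b_i}=0$ and put $\zeta_{sa}=\dot z_{sa}/z_{sa}$. To an arrow $\varepsilon\colon b_i\to a$ attach the function
\[
F_\varepsilon=\sum_{x:\ \gamma_{ix}=\gamma_{ia}}\dot\lambda_{ix}\,z_x/z_a ,
\]
in which $x=a$ contributes a constant. Divide each component of \eqref{system} by the corresponding component of $P_i\bz_s$. The system becomes
\[
\zeta_{s,b_i}-\zeta_{sa}=F_\varepsilon(\bz_s)\qquad\text{for all arrows }\varepsilon\colon b_i\to a\text{ and all }s.
\]
For fixed $s$, this can be solved for $\zeta_s$ if and only if the functions $F_t=\sum_{\varepsilon\in C_t}F_\varepsilon\in\cV_t$ all vanish at $\bz_s$. The solution is then unique up to an additive constant, that is, $\dot\bz_s$ is unique.

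Each unknown $\dot\lambda_{ix}$ enters at most one $F_t$, as the coefficient of a single character, and all the characters \eqref{Vt} occur. So $\dot\lambda\mapsto(F_t)_t$ maps a space of dimension $nk$ onto $\bigoplus_t\cV_t$, which has dimension $(n-1)k$. The solution space therefore has dimension $k+\sum_t(d_t-r_t)$.

For general points $r_t=\min(d_t,c)$, by Lemma \ref{chars}. The last assertion follows because the $d_t$ differ by at most one.
\end{proof}

\subsection{The case $c\le k$}\label{cyclic}

Take $\bz_s=(1:1^{s-1}:2^{s-1}:\dots:k^{s-1})$. Any $c$ of the vectors $u_x=(z_{1x},\dots,z_{cx})\in\CC^c$, $1\le x\le k$, are then linearly independent. For $X\subset\{1,\dots,k\}$, let $U_X$ be the span of the $u_x$ with $x\in X$.

For each view choose a partition of $\{1,\dots,k\}$ into $h_i$ \emph{classes}, and put $\gamma_{ix}=e_\rho$ if $x$ is in the $\rho$-th class. Put $\gamma_{i0}=e_0$ and $\lambda_{i0}=1$. Normalize $\dot\lambda_{i0}=\dot z_{s0}=0$ and write $v_x=(\dot z_{1x},\dots,\dot z_{cx})$. The reduced system becomes
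\begin{equation}\label{classes}
\sum_{x\in X}\big(\dot\lambda_{ix}u_x+\lambda_{ix}v_x\big)=0\qquad\text{for every class $X$ of every view $i$.}
\end{equation}
If $h_ic\le k$, we take classes with at least $c$ elements. Then \eqref{classes} imposes no condition on $v$, and it leaves $k-h_ic$ free parameters in $\dot\lambda_i$. If $h_ic>k$, we take classes with at most $c$ elements. Then \eqref{classes} determines $\dot\lambda_i$ and imposes the conditions
\begin{equation}\label{cond}
\sum_{x\in X}\lambda_{ix}v_x\in U_X .
\end{equation}
These depend only on $v_x$ modulo $u_x$. Let $L_\infty$ be the subspace they define in $L_0=\bigoplus_{x=1}^k\CC^c/\langle u_x\rangle$. Then
\begin{equation}\label{fL}
f(\xi)=\sum_i(k-h_ic)_+ +\dim L_\infty .
\end{equation}

We choose the classes and the $\lambda_{ix}$ one view at a time. Below, $[p,q)$ denotes the set of residues of $p,\dots,q-1$ modulo $k$, regarded as a subset of $\{1,\dots,k\}$. For integers $a\ge1$ and $2\le y\le c$, say that a subspace $L\subset L_0$ has \emph{type} $(a,y)$ if:
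\begin{itemize}
\item[(1)] the only $v\in L$ with $v_x=0$ for all $a\le x\le k$ is $v=0$;
\item[(2)] in case $a\le k$, every $v\in L$ has $v_a\in U_{[a,a+y)}$.
\end{itemize}
In this case $\dim L\le w(a,y)_+$, where $w(a,y)=y-1+(c-1)(k-a)$.

\begin{lemma}\label{step}
Let $L$ have type $(a,y)$, and consider a view of dimension $h$ with $r=hc-k>0$. Its classes and coefficients $\lambda_x$ can be chosen so that \eqref{cond} cuts out in $L$ a subspace of type $(a',y')$ with $w(a',y')=w(a,y)-r$.
\end{lemma}

\begin{proof}
Let $g$ be the integer for which $y'=y-r+g(c-1)$ lies between $2$ and $c$, and put $a'=a+g$. Then $g\ge0$ and $w(a',y')=w(a,y)-r$. The value $g=h$ would give $y'=y+k-h\ge2$, so $g\le h$.

If $a>k$, then $L=0$ and any choice works. So assume $a\le k$. Put $\lambda_x=1$ for $a\le x\le\min(a',k)$, and $\lambda_x=0$ for the other $x\ge1$.

\emph{Case $g=0$.} Take the class $X=[a,a+y')\cup[a+y,a+c)$, which has $c-r$ elements. Divide the remaining $(h-1)c$ indices into classes of size $c$. The vectors $u_x$ with $x\in[a,a+c)$ are independent, so \eqref{cond} gives
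\[
v_a\in U_X\cap U_{[a,a+y)}=U_{[a,a+y')}.
\]
Property (1) is inherited from $L$.

\emph{Case $0<g<h$.} Here $k-g-y'=(h-g)c-y\ge c-y$, and also $k-y\ge c-y$. So there is a set $X'$ consisting of $a$ and of $c-y$ elements of $[a+\max(y,g+y'),\,a+k)$. Take as classes $X'$, the singletons $\{x\}$ for $a<x<a'$, and $[a',a'+y')$. Divide the remaining $(h-g-1)c$ indices into classes of size $c$.

The sets $X'$ and $[a,a+y)$ meet only in $a$, and their union has $c$ elements. Hence \eqref{cond} forces $v_a=0$. The singletons force $v_x=0$ for $a<x<a'$, $x\le k$. This gives (1) for $a'$. The class $[a',a'+y')$ gives (2).

\emph{Case $g=h$.} Take as classes the singletons $\{x\}$ for $a<x<a'$, and $X=[a',a+k+1)$, which contains $a$ and $a'$. As before, $v_x=0$ for $a<x<a'$, $x\le k$. The class $X$ gives $v_a+v_{a'}\in U_X$, where the second term is absent if $a'>k$.

The sets $X$ and $[a,a+y)$ meet only in $a$, and their union is $[a',a'+y')$, which has $y'\le c$ elements. This gives (2). Moreover, if $v_{a'}$ is zero or absent, then $v_a\in U_X\cap U_{[a,a+y)}=\langle u_a\rangle$. This gives (1).
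\end{proof}

\begin{theorem}\label{rankthm}
For general $\xi\in\cS$ we have $f(\xi)=\delta$.
\end{theorem}

\begin{proof}
By Lemma \ref{lower} it is enough to find one point with $f\le\delta$. If $m\le n-1$, such a point is given by Proposition \ref{chainrank}.

Let $c\le k$. If $c=1$, then $L_0=0$. Otherwise $L_0$ has type $(1,c)$, and $w(1,c)=k(c-1)$. Apply Lemma \ref{step} to each view with $h_ic>k$ in turn. We obtain $\dim L_\infty\le\big(k(c-1)-\sum_i(h_ic-k)_+\big)_+$, and $f\le\delta$ follows from \eqref{fL} and \eqref{delta2}.

It remains to consider $m\ge n$ and $c>k$. For $c=k$ we have $\delta=0$, so $f$ vanishes at a general point by the previous case. For $c>k$ and general $\xi$, an element of $\ker d_\xi\Phi$ therefore vanishes on restriction to any $k$ of the points that include $\bz_1$. Hence it is zero.
\end{proof}

\section{Geometry of the chain of cycles}\label{model}

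In this section $m\le n-1$, and the notation is that of Section \ref{chain}. We treat separately the cases $mc=(n-1)k$ and $mc>(n-1)k$.

\begin{proposition}\label{two}
If $mc=(n-1)k$, then $\Phi$ is dominant and generically finite of degree at least two.
\end{proposition}

\begin{proof}
Here $d_t=c$ for all $t$. Put $l=i_1\ge2$. The vertex $b_1$ lies only on $C_1$, so it has a leaf $p$. Let $q$ be a leaf of $b_2$, if there is one. Otherwise $b_2$ lies on two cycles, so that $l=2$, and we put $q=b_3$. In both cases $q\notin V_1$, hence $q\in X_{11}$. The letter $l$ occurs in the first block and $p\notin V_l$, so we may arrange that $p\in X_{l1}$. Consider the subtorus
\[
T'=\{z_pz_q=z_{b_1}z_{b_2}\}\subset T .
\]

We claim that, for each $t$, the characters \eqref{Vt} remain distinct on $T'$. Suppose that two of them agree on $T'$. Their quotient is then $(z_pz_q/z_{b_1}z_{b_2})^{\pm1}$. So they are $z_x/z_a$ and $z_{x'}/z_{a'}$, with $\{x,a'\}=\{p,q\}$ and $\{a,x'\}=\{b_1,b_2\}$. Leaves are never denominators, so $a'=q=b_3$ and $l=2$. Both $a$ and $b_3$ lie on $C_t$, which forces $t=2$, $a=b_2$ and $x'=b_1$. Thus $z_{b_1}/z_{b_3}$ is one of the characters of $\cV_2$, that is, $b_1\in X_{22}$. This is impossible, because $b_1\in V_2$ when $l=2$. The claim is proved.

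Choose $\bz_2,\dots,\bz_c$ general in $T'$. By Lemma \ref{chars} and Proposition \ref{chainrank}, $f(\xi)=0$. The source and target of $\Phi$ have the same dimension, so $\Phi$ is a local analytic isomorphism at $\xi$.

Now define $\xi'=(\gamma,\lambda',\bz')$ as follows. Obtain $\lambda'$ from $\lambda$ by exchanging the values of $\lambda_{1,b_2}$ and $\lambda_{1q}$, and those of $\lambda_{l,b_1}$ and $\lambda_{lp}$. Obtain $\bz'_s$ from $\bz_s$ by multiplying the coordinates indexed by $b_1$ and by its leaves by $\alpha_s=z_{sq}/z_{s,b_2}$. Then $\bz_1'=\bz_1$, and
\[
z'_{sq}=\alpha_sz_{s,b_2},\qquad z'_{sp}=z_{s,b_1}.
\]
It follows that $P'_1\bz'_s=\alpha_sP_1\bz_s$ and $P'_l\bz'_s=P_l\bz_s$. The other views involve none of the modified coordinates. Hence $\Phi(\xi')=\Phi(\xi)$, while $\xi'\ne\xi$. Every point of $\cS$ close to $\xi'$ therefore has the same image as a point close to $\xi$.
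\end{proof}

A \emph{stress} at $\xi\in\cS$ is a linear relation among the equations \eqref{system}. Explicitly, it is a family of linear forms $\ell_{is}$ on $W_i$ with $\ell_{is}(P_i\bz_s)=0$ such that, putting $\ell_i^a=\sum_sz_{sa}\ell_{is}$,
\begin{equation}\label{stress}
\sum_i\ell_{is}P_i=0\ \text{ for all }s,\qquad\qquad \ell_i^a(\gamma_{ia})=0\ \text{ for all }i,a .
\end{equation}
The stresses at $\xi$ form a space of dimension $mc-(n-1)k+f(\xi)$.

\begin{proposition}\label{goodstress}
Assume $mc>(n-1)k$ and $c\ge k+2$. After changing the vectors $\gamma_{ia}$ with $a\notin V_i$, one can find a point $\xi$ with $f(\xi)=0$ and a stress at $\xi$ with the following property: for each $a\in B$, the linear forms $\ell_i^aP_i$, where $i$ runs over the indices with $a\notin V_i$, are linearly independent.
\end{proposition}

\begin{proof}
Take $\bz_2,\dots,\bz_c$ general in $T$. The projections $P_i$ do not depend on the vectors that we are allowed to change. For fixed $s$, the solutions of the first equation in \eqref{stress} correspond to circulations on the graph. They are therefore given by
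\[
\ell_{is}P_i=\sum_{t:\ i\in I_t}\theta^t_s\Big(\frac{z_{b_{\pi_t(i)}}}{z_{s,b_{\pi_t(i)}}}-\frac{z_{b_i}}{z_{s,b_i}}\Big),\qquad \theta^t_s\in\CC .
\]
Writing $\theta^t(\chi)=\sum_s\theta^t_s\chi(\bz_s)$, we get
\begin{equation}\label{lia}
\ell_i^aP_i=\sum_{t:\ i\in I_t}\Big(\theta^t\big(z_a/z_{b_{\pi_t(i)}}\big)\,z_{b_{\pi_t(i)}}-\theta^t\big(z_a/z_{b_i}\big)\,z_{b_i}\Big).
\end{equation}
The equations $\ell_i^a(\gamma_{ia})=0$ with $a\in V_i$ say that $\theta^t(1)=0$ for all $t$. They define a space $\Theta$ of dimension $m(c-1)$. There remain $(n-1)k-m$ equations, one for each \emph{pair} $(i,a)$ with $a\notin V_i$. Thus $f(\xi)=0$ if and only if these equations are independent on $\Theta$.

\emph{Step 1: a choice of planes.} Call \emph{slot} a linear form $(t,\chi)\colon\theta\mapsto\theta^t(\chi)$ on $\Theta$, where $\chi=z_a/z_b$ with $a\neq b$. By Lemma \ref{chars}, a set of slots containing $\nu_t$ slots of index $t$ spans a space of dimension $\sum_t\min(\nu_t,c-1)$. To each pair $(i,a)$ we attach two slots:
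\begin{itemize}
\item if $b_i$ lies only on $C_t$, the slots $(t,z_a/z_{b_{\pi_t(i)}})$ and $(t,z_a/z_{b_i})$;
\item if $b_i$ lies on $C_t$ and $C_{t+1}$, the slots $(t,z_a/z_{b_{\pi_t(i)}})$ and $(t+1,z_a/z_{b_{\pi_{t+1}(i)}})$.
\end{itemize}
Let $\Lambda_{ia}$ be their span. We let $\gamma_{ia}$ vary in the plane spanned by the two basis vectors of $W_i$ that correspond to the two denominators. By \eqref{lia}, the equation $\ell_i^a(\gamma_{ia})=0$ then runs over all non-zero elements of $\Lambda_{ia}$.

\emph{Step 2: a Hall inequality with surplus.} We claim that, for every non-empty set $J$ of pairs,
\begin{equation}\label{hall}
\dim\sum_{(i,a)\in J}\Lambda_{ia}>|J| .
\end{equation}
Let $K$ be the set of those $t$ for which at least $c-1$ slots of index $t$ are attached to $J$. Note that a slot $(t,z_a/z_{b_{\pi_t(i)}})$ determines the pair $(i,a)$.

Suppose first that $K\ne\emptyset$. If $(i,a)\in J$ and $b_i$ lies on some $C_t$ with $t\notin K$, assign to this pair the slot $(t,z_a/z_{b_{\pi_t(i)}})$. This assignment is injective, so it suffices to show that the other pairs number fewer than $|K|(c-1)$. They correspond to letters in the blocks indexed by $K$, so they number at most $\sum_{t\in K}(d_t-1)$, and we have $d_t\le c$ for all $t$. Let $t=\max K$. If $t=m$, the inequality is strict because $d_m<c$. If $t<m$, it is strict because the last letter of the $t$-th block is $i_t$, and $b_{i_t}$ lies on $C_{t+1}$.

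Suppose now that $K=\emptyset$. Assign to each $(i,a)\in J$ the slot $(t,z_a/z_{b_{\pi_t(i)}})$ with $t$ minimal. We must find one more slot attached to $J$. If $J$ contains a pair $(i,a)$ with $b_i$ on two cycles, the second slot of that pair is unassigned. Otherwise, fix $a$ such that $J_a=\{i:(i,a)\in J\}$ is not empty. The set $J_a$ contains no whole $I_t$: for $m\ge2$ every cycle has a vertex on another cycle, and for $m=1$ we use that $a$ belongs to some $V_i$. So some $i\in J_a$ has its predecessor $\pi_t^{-1}(i)$ outside $J_a$, and the slot $(t,z_a/z_{b_i})$ is unassigned. This proves \eqref{hall}.

\emph{Step 3: the stress can be prescribed.} By Rado's theorem \cite{Rado}, finitely many subspaces have linearly independent representatives if any $j$ of them span a space of dimension at least $j$, for every $j$. By \eqref{hall} this applies to the $\Lambda_{ia}$, even if one of them is repeated. So, for general $\gamma_{ia}$ in the planes of Step 1, the equations are independent and their span contains no $\Lambda_{ia}$. In other words $f=0$, and a general stress lies in the open set $\Theta^\circ$ of those $\theta$ on which no $\Lambda_{ia}$ vanishes.

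Each $\theta\in\Theta^\circ$ is a stress for a unique choice $\gamma(\theta)$ of the $\gamma_{ia}$ in their planes, up to scalars, and this choice depends regularly on $\theta$. We have just seen that $f$ vanishes at $\gamma(\theta)$ for some $\theta\in\Theta^\circ$. Hence it does so for general $\theta\in\Theta$.

\emph{Step 4: independence.} It remains to find, for each fixed $a$, one $\theta\in\Theta$ for which the forms in the statement are independent. A cycle has at most $k+1\le c-1$ vertices. So we can choose $\theta$ with $\theta^t(z_a/z_b)=1$ for all $t$ and all vertices $b\ne a$ of $C_t$. Suppose that $\sum_i\mu_i\ell_i^aP_i=0$, where $\mu_i=0$ whenever $a\in V_i$. By \eqref{lia}, the coefficient of $z_{b_i}$ gives
\[
\sum_{t:\ i\in I_t}\big(\mu_{\pi_t^{-1}(i)}-\mu_i\big)=0 .
\]
Thus each $\mu_i$ is the average of the values at its predecessors. The union of the cycles is strongly connected, so $\mu$ is constant, by the maximum principle applied to its real and imaginary parts. Since $a$ belongs to some $V_i$, we get $\mu=0$.
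\end{proof}

\section{Multiview geometry for projections from $\Pin{k}$ to $\Pin{h_i}$}\label{mv}

A \emph{camera} is a surjective linear map $P_i\colon\CC^{k+1}\to W_i$, taken up to a scalar. A \emph{configuration} $(P,\bX)$ consists of cameras $P_1,\dots,P_n$ and of a \emph{scene} $\bX_1,\dots,\bX_N\in\Pin{k}$, with $P_i\bX_j\ne0$ for all $i,j$. Configurations form a smooth irreducible variety $\cU$. The group $G=\mathrm{PGL}_{k+1}$ acts on it by $(P_ig^{-1},g\bX_j)$, and it preserves the map
\[
\Psi\colon\cU\longrightarrow\prod_i(\Pin{h_i})^N,\qquad \Psi(P,\bX)=([P_i\bX_j])_{i,j}.
\]
A \emph{reconstruction} of $(P,\bX)$ is any point of the fiber of $\Psi$ through $(P,\bX)$. Two configurations are \emph{equivalent} if they lie in the same orbit.

Let $\cU^\circ\subset\cU$ be the open set where $\bX_1,\dots,\bX_{k+2}$ form a projective frame and the kernels of the $P_i$ have zero intersection. Then $\cU^\circ\cong G\times\cU_1$, where $\cU_1$ is the slice on which $\bX_1,\dots,\bX_{k+1}$ are the coordinate points and $\bX_{k+2}=(1:\dots:1)$.

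Let $\cS^\circ\subset\cS$ be the open set where all $\lambda_{ia}\ne0$, the $P_i$ are surjective, and their kernels have zero intersection. Putting $\bX_{k+1+s}=\bz_s$ gives a surjection $\cS^\circ\to\cU_1$. The images of the coordinate points are the $[\gamma_{ia}]$, and a camera with these images corresponds to a unique $\lambda_i$. So this surjection identifies each fiber of $\Phi|_{\cS^\circ}$ with a fiber of $\Psi|_{\cU_1}$.

\begin{theorem}\label{main}
Let $n\ge2$, $2\le h_i\le k-1$, $m\ge1$ and $N\ge k+2$, and let $(P,\bX)$ be a general configuration.
\begin{itemize}
\item[i)] The set of its reconstructions has pure dimension $\dim G+\delta$, with $\delta$ as in \eqref{delta}.
\item[ii)] This set is a finite union of orbits if and only if $N\ge N_0$, with $N_0$ as in \eqref{N0}.
\item[iii)] If $N\ge N_0$, all the reconstructions are themselves general, that is, they lie in any prescribed $G$-invariant dense open subset of $\cU$. The number of orbits equals the number of points in a general fiber of $\Phi$.
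\end{itemize}
\end{theorem}

\begin{proof}
For a morphism from an irreducible variety, the fiber through a general point is equidimensional, and each of its components meets any prescribed dense open set. We apply this to $\Psi$ with $\cU^\circ$, and to $\Phi$ with $\cS^\circ$. By generic smoothness and Theorem \ref{rankthm}, the general fiber of $\Phi$ has dimension $\delta$. This proves i).

We have $\delta=0$ if and only if $N\ge N_0$. In that case every component of the fiber of $\Psi$ is the closure of an orbit contained in $\cU^\circ$. So ii) and iii) follow once such orbits are shown to be closed in $\cU$.

Let $(Q,\bY)\in\cU$ be a limit of points in the orbit of $(P,\bX)\in\cU^\circ$. After choosing convergent representatives, the block matrix $(Q_i\bY_j)$ is a limit of matrices $(\alpha_i\beta_jP_i\bX_j)$. No block vanishes, so each product $\alpha_i\beta_j$ has a finite non-zero limit, and these limits again have the form $\alpha_i\beta_j$. Hence $(Q_i\bY_j)=(\alpha_i\beta_jP_i\bX_j)$ for suitable non-zero scalars. This matrix has rank $k+1$, so its two factorizations differ by an element of $\mathrm{GL}_{k+1}$. Thus $(Q,\bY)$ belongs to the orbit.
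\end{proof}

\begin{remark}
Theorem \ref{main} also settles the existence problem. General sets of $N$ points in the $n$ views are the images of some configuration if and only if $\delta=(n-1)k-mc$. In particular, a problem with as many equations as unknowns is minimal, in the sense of \cite{KAK}, if and only if $h_ic\ge k$ for all $i$. This condition is automatic when the $h_i$ are equal, but not in general. For $k=7$, $(h_i)=(2,6,6)$ and $N=10$, there are as many equations as unknowns, and yet $\delta=3$.
\end{remark}

\section{Critical configurations}\label{crit}

A configuration is \emph{critical} if it has a reconstruction not equivalent to it. If $h_ic\ge k$, a general camera $P_i$ is determined by a general scene and its image. Indeed this is a linear problem, and its solution is unique in \eqref{classes} when the classes have at most $c$ elements. So, if $h_ic\ge k$ for all $i$, a general configuration is critical exactly when its images come from a non-equivalent scene, which is the definition used in \cite{BBNT}.

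The \emph{multiview variety} $M_P\subset\prod_i\Pin{h_i}$ is the closure of the image of $\Pin{k}$ under $(P_1,\dots,P_n)$. For general $P$, the projecting rays of a general point are general linear spaces through it, whose codimensions have sum $k+m>k$. Such a point is therefore determined by its images, and $\dim M_P=k$. We use the following form of the theorem of Hartley and Schaffalitzky.

\begin{theorem}[{\cite[Theorem 1.1(1)]{IMU}}]\label{imu}
Under our assumptions on the $h_i$, there is a $G$-invariant dense open set of $n$-tuples of cameras, any two members of which are equivalent if they have the same multiview variety.
\end{theorem}

The next lemma is the corresponding statement with the roles of cameras and points exchanged.

\begin{lemma}\label{scene}
Let $\bX,\bY$ be two scenes of $N$ points in linearly general position, whose first $k+2$ points are the standard frame. Let $2\le h\le k-1$ and $hc>k$. Suppose that, for a Zariski dense set of cameras $P$ with values in $\Pin{h}$, there is a camera $Q$ with $[Q\bY_j]=[P\bX_j]$ for all $j$. Then $\bX=\bY$.
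\end{lemma}

\begin{proof}
Let $\bz_s$ and $\bz'_s$ be the last $c$ points of the two scenes, scaled so that $z_{s0}=z'_{s0}=1$. Put $u_x=(z_{1x},\dots,z_{cx})$ and $u'_x=(z'_{1x},\dots,z'_{cx})$ for $1\le x\le k$. With $r=\min(c,k)-1\ge1$, any $r+1$ of the $u'_x$ are independent.

Consider the following condition on a pair $(\gamma,\lambda)\in(\CC^{h+1}\setminus0)^{k+1}\times\Pin{k}$: there is $\lambda'\in\Pin{k}$ such that, for each $s$, the vectors $\sum_a\lambda_az_{sa}\gamma_a$ and $\sum_a\lambda'_az'_{sa}\gamma_a$ are linearly dependent. This condition is closed and it holds on a dense set, so it always holds.

Fix $a\in\{1,\dots,k\}$ and a set $X\subset\{1,\dots,k\}$ with $r$ elements that contains $a$. Since $k-r\le(h-1)c$, we can complete $X$ to a partition into $h$ classes, possibly empty, each with at most $r+1$ elements. Put $\gamma_0=e_0$, and $\gamma_x=e_\rho$ on the $\rho$-th class, with $X$ as the first class. Put $\lambda_0=\lambda_a=1$ and all other $\lambda_x=0$. The condition then reads
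\[
\sum_{x\in X}\lambda'_xu'_x=\lambda'_0u_a,\qquad\quad \sum_{x\in X'}\lambda'_xu'_x=0\ \text{ for the other classes }X'.
\]
If $\lambda'_0=0$, then $\lambda'=0$, which is excluded. Hence $u_a$ lies in the span of the $u'_x$ with $x\in X$.

Now let $X$ run over the subsets with $r$ elements, containing $a$, of a fixed set with $r+1$ elements that contains $a$. The corresponding spans intersect in $\langle u'_a\rangle$. Both $u_a$ and $u'_a$ have first entry $1$, so $u_a=u'_a$.
\end{proof}

We now introduce a second order invariant. Let $N\ge N_0$, let $(P,\bX)$ be a configuration at which $d\Psi$ has maximal rank, and let $\mathbb T$ be the image of $d\Psi$. A \emph{stress} of $(P,\bX)$ is a covector $\omega$ vanishing on $\mathbb T$. It is given by linear forms $\omega_{ij}$ on $W_i$, with $\omega_{ij}(P_i\bX_j)=0$, such that
\[
\sum_i\omega_{ij}P_i=0\ \text{ for all }j,\qquad\qquad\sum_j\omega_{ij}\otimes\bX_j=0\ \text{ for all }i .
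\]
At a point of $\cS^\circ$, a stress $\ell$ in the sense of \eqref{stress} gives such an $\omega$, namely $\omega_{i,k+1+s}=\ell_{is}$ and $\omega_{i,a+1}=-\ell_i^a$.

Fix an affine chart around each image point. Applying $\omega$ to the second derivatives of $\Psi$ gives a symmetric bilinear form $H$ on $\mathbb T$. It is the second fundamental form of the image of $\Psi$ in the conormal direction $\omega$. At a general point of the image, $\mathbb T$, the stresses and $H$ are therefore the same for all reconstructions.

Let $E_j\subset\mathbb T$ be the image of the infinitesimal motions of $\bX_j$ alone. Its elements have zero components at the images of all other points. Each image point depends on only one scene point, so
\begin{equation}\label{orth}
H(E_j,E_{j'})=0\qquad\text{for }j\ne j'.
\end{equation}

\begin{lemma}\label{hess}
Assume $m\le n-1$, $mc>(n-1)k$ and $c\ge k+2$. A general configuration with a general stress has the following property. If $\eta\in\mathbb T$ has zero components at the images of $\bX_1,\dots,\bX_{k+2}$, and $H(\eta,E_j)=0$ for $j\le k+1$, then $\eta\in\bigoplus_{j\ge k+3}E_j$.
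\end{lemma}

\begin{proof}
Over the open subset of $\cU^\circ$ where $d\Psi$ has maximal rank, the stresses form a vector bundle. The property is an open condition on its total space, which is irreducible. So it suffices to give one example, and we look for it in $\cS^\circ$.

Write $\eta=d\Psi(\dot P,\dot\bX)$. Using $G$, we may assume $\dot\bX_j=0$ for $j\le k+2$. The hypothesis on the components of $\eta$ then says that $\dot P_i$ has columns $\dot\lambda_{ia}\gamma_{ia}$, and that
\begin{equation}\label{first}
\dot P_i\bz_1\in\CC\,P_i\bz_1\qquad\text{for all }i.
\end{equation}
Let $\mu_{ia}=\dot\lambda_{ia}/\lambda_{ia}$, so that $\dot P_i\bX_{a+1}=\mu_{ia}P_i\bX_{a+1}$. For any vector $v$,
\[
(1+\sigma\mu_{ia})^{-1}(P_i+\sigma\dot P_i)(\bX_{a+1}+\tau v)=P_i\bX_{a+1}+\tau P_iv+\sigma\tau(\dot P_i-\mu_{ia}P_i)v+O(\sigma^2).
\]
Hence the condition $H(\eta,E_{a+1})=0$ reads
\begin{equation}\label{second}
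\sum_i\ell_i^a\dot P_i-\sum_i\frac{\dot\lambda_{ia}}{\lambda_{ia}}\,\ell_i^aP_i=0 .
\end{equation}
We need a point and a stress for which \eqref{first} and \eqref{second} force $\dot\lambda_i\in\langle\lambda_i\rangle$ for all $i$.

Start from the point $\xi$ and the stress of Proposition \ref{goodstress}, and replace every vanishing $\lambda_{ia}$ by a small $\epsilon\ne0$. We obtain points of $\cS^\circ$ with $f=0$. The reduced system has constant rank near $\xi$, so the stress extends continuously to these points.

Suppose that a non-zero solution $\dot\lambda$ exists for arbitrarily small $\epsilon$. Normalize it by $\dot\lambda_{i,b_i}=0$ and $\|\dot\lambda\|=1$, and pass to a convergent subsequence. Multiplying \eqref{second} by $\epsilon$, we get in the limit
\[
\sum_{i:\ a\notin V_i}\dot\lambda_{ia}\,\ell_i^aP_i=0\qquad\text{for all }a .
\]
By Proposition \ref{goodstress}, $\dot\lambda_{ia}=0$ whenever $a\notin V_i$. The limit of \eqref{first} then says that all $\dot\lambda_{ia}$ with $a\in V_i$ are equal, hence zero. This contradicts $\|\dot\lambda\|=1$.
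\end{proof}

\begin{theorem}\label{unique}
Let $n\ge2$, $2\le h_i\le k-1$, $m\ge1$ and $N\ge N_0$. A general configuration is not critical in each of the following cases:
\begin{itemize}
\item[i)] $N>N_0$;
\item[ii)] $0<h_ic-k\le mc-(n-1)k$ for some $i$;
\item[iii)] $N\ge2k+4$ and $mc>(n-1)k$.
\end{itemize}
A general configuration is critical if
\begin{itemize}
\item[iv)] $m\le n-1$ and $mc=(n-1)k$.
\end{itemize}
\end{theorem}

\begin{proof}
Non-critical configurations form a constructible set. To prove that it is dense, we may choose part of the data general first, and the rest general afterwards.

i) Choose $P$ and $\bX_1,\dots,\bX_{N-1}$ general. By Theorem \ref{main}, their reconstructions form finitely many orbits, and the cameras $Q$ of each of them lie in the open set of Theorem \ref{imu}. If $Q$ is not equivalent to $P$, then $M_Q$ does not contain $M_P$, so the images of a general $\bX_N$ do not lie on $M_Q$. Every reconstruction of $(P,\bX)$ therefore has cameras equivalent to $P$. The points are then determined by their images.

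ii) We may assume $i=n$. Deleting the last view replaces $m$ by $m'=m-h_n$, and the hypothesis gives $m'c\ge(n-2)k$. If $n=2$, then $m'=h_1-k<0$, which is impossible. So $n\ge3$ and $m'\ge1$, and Theorem \ref{main} applies to the first $n-1$ views, with $\delta=0$.

Choose these views and $\bX$ general, with the first $k+2$ points in standard position. Only finitely many scenes $\bY$, normalized in the same way, are compatible with these views, and all of them are in linearly general position. By Lemma \ref{scene}, a general last camera excludes each $\bY\ne\bX$. So the scene is unique, and it determines the cameras.

iii) If $m\ge n$, then $N_0\le2k+1$ and i) applies. So let $m\le n-1$. Take a general configuration $(P,\bX)$ with a general stress. By symmetry, the conclusion of Lemma \ref{hess} holds for every ordering of the points. Let $(Q,\bY)$ be a reconstruction, and let $E'_j\subset\mathbb T$ be the spaces defined by it. Both $E_j$ and $E'_j$ have dimension $k$. Put $\kappa_j=k-\dim(E_j\cap E'_j)$, and order the points so that $\kappa_1\le\dots\le\kappa_N$. Consider the linear map
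\[
\bigoplus_{j\ge k+3}E'_j\longrightarrow\bigoplus_{j\le k+1}E_j^*,\qquad \eta\longmapsto\big(H(\eta,\cdot)|_{E_j}\big)_j .
\]
By \eqref{orth}, applied to $(Q,\bY)$, its $j$-th component vanishes on $E_j\cap E'_j$. So its rank is at most $\sum_{j\le k+1}\kappa_j$. By Lemma \ref{hess}, its kernel lies in $\bigoplus_{j\ge k+3}(E_j\cap E'_j)$. Therefore
\[
\sum_{j\ge k+3}\kappa_j\le\sum_{j\le k+1}\kappa_j .
\]
The left hand side has at least $k+2$ terms, so $(k+2)\kappa_{k+1}\le(k+1)\kappa_{k+1}$. Hence $\kappa_{k+1}=0$, and then all $\kappa_j$ vanish. We have shown that $E_j=E'_j$ for every reconstruction of a general configuration.

Now normalize $(Q,\bY)$ to lie in $\cU_1$. Near this point, $\Psi|_{\cU_1}$ is an isomorphism onto a neighborhood of the image point in the image of $\Psi$. So $(Q,\bY)$ extends to a local holomorphic function of $(P,\bX)$. Move only $\bX_N$. Since $E_N=E'_N$ at all nearby configurations, only $\bY_N$ moves, and $Q$ stays constant. Thus $M_Q$ contains an open subset of $M_P$, and $M_Q=M_P$. By Theorem \ref{imu} the cameras are equivalent, and then so are the configurations.

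iv) This follows from Proposition \ref{two} and Theorem \ref{main} iii).
\end{proof}

\begin{corollary}\label{large}
Let $N\ge2k+4$. A general configuration of $N$ points is critical if and only if
\[
(h_1+\dots+h_n-k)(N-k-1)\le(n-1)k .
\]
\end{corollary}

\begin{proof}
Here $c>k$, so $\delta=((n-1)k-mc)_+$. If $mc<(n-1)k$, apply Theorem \ref{main}. If $mc=(n-1)k$, then $m<n-1$ and Theorem \ref{unique} iv) applies. If $mc>(n-1)k$, apply Theorem \ref{unique} iii).
\end{proof}

\begin{remark}
Real configurations are Zariski dense, so the uniqueness statements hold for general real cameras and scenes. For $N<N_0$, the real reconstructions near a general real configuration depend on $\delta$ real parameters, by the constant rank theorem. In case iv), the points $\xi,\xi'$ of Proposition \ref{two} can be taken real, so a non-empty open set of real configurations has a second real reconstruction.
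\end{remark}

\section{The case of plane views}\label{plane}

Let $N_1$ be the least number of points for which a general configuration is not critical. By Theorem \ref{unique} it equals $N_0$ or $N_0+1$. For $n>k/2$ projections from $\Pin{k}$ to $\Pin{2}$, formula \eqref{N0} becomes
\[
N_0=k+1+\Big\lceil\frac{k(n-1)}{2n-k}\Big\rceil .
\]

With the least possible number of views, $n=\lfloor k/2\rfloor+1$, we are always in case iv). Hence
\[
N_0=\frac{k^2+k+2}{2}\quad(k\text{ odd}),\qquad N_0=\frac{(k+2)^2}{4}\quad(k\text{ even}),\qquad N_1=N_0+1 .
\]
For $k=3$ these are the classical seven and eight points. For $k=4$, the setting of \cite{BNT} and \cite{BBNT}, nine general points lie on the critical locus of three general cameras and a suitable non-equivalent triple, while ten general points have a unique reconstruction.

More generally, if $n\le k-3$ or $n=k-1$, then cases iii) and iv) give
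\[
N_1=k+2+\Big\lfloor\frac{k(n-1)}{2n-k}\Big\rfloor .
\]
At the other extreme, if $n>k\lfloor k/2\rfloor$, then case ii) gives $N_0=N_1=k+2+\lfloor k/2\rfloor$. For $k=4$ and $k=5$ the results are collected below. A question mark means that Theorem \ref{unique} does not decide between $N_0$ and $N_0+1$.

\begin{center}
\begin{tabular}{c|ccc|cccccc}
 & \multicolumn{3}{c|}{$k=4$} & \multicolumn{6}{c}{$k=5$}\\ \hline
$n$ & $3$ & $4$ & $\ge5$ & $3$ & $4$ & $5$ & $6,\dots,9$ & $10$ & $\ge11$\\
$N_0$ & $9$ & $8$ & $8$ & $16$ & $11$ & $10$ & $10$ & $9$ & $9$\\
$N_1$ & $10$ & ? & $8$ & $17$ & $12$ & ? & $10$ & ? & $9$
\end{tabular}
\end{center}

\medskip
In all the cases decided here, $N_1=N_0$ exactly when the equations outnumber the unknowns at $N=N_0$. We expect this rule to hold whenever all $h_i\ge2$, but we have not proved it for $N_0\le2k+3$ outside cases ii) and iv). Views of dimension one are not covered by our arguments. For them the rule fails, since $k+1$ such views have two reconstructions however many points are given \cite{HS}, \cite{IMU}.

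\end{document}
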